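\documentclass[12pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Rev}{Rev}
\DeclareMathOperator{\ALG}{ALG}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Rounding Bids Up: A Short Proof of\\ Efficient Empirical Revenue Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gonczarowski and Nisan proved that a nearly optimal auction for bidders with arbitrary bounded independent values can be learned in polynomial time, by rounding the auction that is optimal for the samples. We give a short self-contained proof of their theorem, including its description of the learned auction. The rounding requires no search: every bid is rounded up. The analysis rests on one lemma about posting a price to one bidder, and uses neither a class of candidate auctions nor any concentration bound for product distributions. The same lemma yields the learning guarantee for general single-parameter environments, including those in which welfare can only be approximated.
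\end{abstract}

\section{Introduction}\label{intro}

A seller has one item and $n$ bidders, whose values are drawn independently from distributions $F_1,\ldots,F_n$ on $[0,H]$. She knows $H$, but of each $F_i$, which may be irregular, she sees only $t$ samples. From these she would like to compute an auction whose revenue from $F=F_1\times\cdots\times F_n$ is within $\varepsilon$ of the best possible.

The obvious candidate is the \emph{empirical optimal auction}. This is the auction of \citet{Myerson} for $\hat F=\hat F_1\times\cdots\times\hat F_n$, where $\hat F_i$ is uniform over the samples from $F_i$. Following results for regular distributions \citep{CR,DHP} and for i.i.d.\ bidders \citep{RS}, \citet{GN} showed that a suitable rounding of this auction succeeds in general. Their theorem uses the following notions.

\begin{definition}[$\gamma$-Rounding; $(H,\gamma)$-Simple Auction]\label{def-rounding}
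For $\gamma>0$, the \emph{$\gamma$-intervals} are the sets $\bigl[j\gamma,(j+1)\gamma\bigr)\cap[0,H]$ for $j=0,\ldots,\lfloor H/\gamma\rfloor$.
\begin{itemize}
\item A \emph{$\gamma$-rounding} of an auction $A$ is given by a representative $v^i_j$ in the $j$th $\gamma$-interval, for each bidder $i$ and each $j$. It replaces every bid by its representative and then allocates as $A$ does.
\item An \emph{$(H,\gamma)$-simple} auction is given by a list of distinct pairs $(i,j)$. The item goes to the bidder in the first pair that satisfies $v_i\ge j\gamma$, if there is such a pair.
\end{itemize}
In both cases the winner is charged her minimal winning bid.
\end{definition}

\begin{theorem}[{\citealp[Theorem~1.4]{GN}}; see also Theorem~\ref{main}]\label{intro-main}
There is a deterministic algorithm, with running time and number of samples $\poly(H,n,1/\varepsilon,\log(1/\delta))$, that for all $F_1,\ldots,F_n$ on $[0,H]$ outputs a single-item auction whose revenue from $F$ is, with probability at least $1-\delta$, less than $\varepsilon$ below the optimum. The output is an $(H,\frac{\varepsilon}{n+2})$-simple $\frac{\varepsilon}{n+2}$-rounding of the empirical optimal auction.
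\end{theorem}

The original proof shows that random representatives lose little revenue in expectation, and finds good ones by a greedy search that computes revenues exactly. It then counts the simple auctions and takes a union bound over them, using a concentration inequality for products of empirical distributions.

We prove Theorem~\ref{intro-main} without any of these steps. Let $\phi_i$ be the ironed virtual valuation computed from the \emph{samples} of bidder $i$, and evaluate
\[
M(v)=\max\bigl\{0,\phi_1(v_1),\ldots,\phi_n(v_n)\bigr\}
\]
at a profile $v$ drawn from the \emph{true} distribution. Once the other bids are fixed, an auction simply posts a price to bidder $i$. Since $\phi_i$ is monotone, Myerson's relation between posted prices and virtual values survives the passage from $\hat F_i$ to $F_i$ with a small error. Hence no auction earns much more than $\EE_F[M]$, and the empirical optimal auction earns about that much.

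Now round every bid \emph{up}, to the largest sample in its interval. Some bidders win only thanks to the rounding. But such a bidder pays, up to $\gamma$, at least the virtual value that she had to beat, and that virtual value is at least $M$. So the rounded auction also earns about $\EE_F[M]$, which proves the theorem.\footnote{The direction matters. Rounding the bids down can lose a constant amount of revenue however small $\gamma$ is \citep[Remark~A.2]{GN}.}

The first half of this argument also gives the extensions in Theorem~1.5 and Section~6.5 of \citet{GN}.

\begin{theorem}[See also Theorem~\ref{general}]\label{intro-general}
Consider a single-parameter environment in which virtual welfare can be maximized up to a factor $C\ge1$ by a monotone deterministic polynomial-time algorithm. There is a deterministic algorithm, with running time and number of samples $\poly(H,n,1/\varepsilon,\log(1/\delta))$, that outputs an efficiently computable auction whose revenue is, with probability at least $1-\delta$, less than $\varepsilon$ below a $1/C$ fraction of the optimum.
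\end{theorem}

Several other proofs of the learning guarantee are known. The simplest that we know of rounds the samples down to a grid and optimizes for the rounded samples. It combines three results: discretization nearly preserves the optimal revenue \citep{DHP}; a product distribution on a grid can be learned in total variation (\citealp{GHTZ}; see also \citealp{GW}, who cover arbitrary single-parameter environments); and Myerson's auction is optimal for discrete distributions \citep{Elkind}. That proof optimizes for a different empirical distribution, so it does not give the last sentence of Theorem~\ref{intro-main}. Our proof is essentially the usual proof of the third result alone, carried out with an error term, and it gives the whole theorem. A second line of work obtains nearly tight sample bounds from revenue monotonicity and information theory \citep{GHZ,GHTZ,CHMY}. In particular, \citet{GHTZ} already show that the unrounded empirical optimal auction does not overfit.

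Our ingredients have clear precedents. Ironing and the virtual-welfare bound are due to \citet{Myerson}, and virtual values are treated as dual certificates by \citet{CDW}. Empirical virtual values were analyzed by \citet{CR} and \citet{RS}, the latter using the same one-dimensional sampling inequality as we do. The robustness of auctions to errors in the marginal distribution functions was studied by \citet{CD} and \citet{BCD}. Finally, our accounting for the extra winners is close in spirit to the amortized proof of strong revenue monotonicity by \citet{DHP}, and their theorem can also be used to bound the empirical loss from rounding up. What we add is the observation that rounding up suffices for Theorem~\ref{intro-main}, together with a single comparison to $\EE_F[M]$ that handles optimality, sampling, and rounding at once.

\subsection{Structure}

Section~\ref{model} fixes notation and states the only two facts that we use without proof: the form of truthful payments, and the Dvoretzky--Kiefer--Wolfowitz inequality. Section~\ref{one-bidder} proves the single-bidder lemma. From it, Section~\ref{rounding} derives Theorem~\ref{intro-main} and Section~\ref{beyond} derives Theorem~\ref{intro-general}.

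\section{Model, Notation, and Background}\label{model}

\subsection{Auctions}

A \emph{tail} is a set $T$ of the form $[p,H]$ or $(p,H]$ with $p\in[0,H]$. We call $p$ its \emph{price}. For a distribution $G$ on $[0,H]$, we write $G(T)$ for the probability of $T$, and $\EE_G[f;T]$ for $\EE_G[f\cdot\one_T]$.

As in \citet{GN}, auctions are deterministic, dominant-strategy truthful, and ex-post individually rational on $[0,H]^n$. For a single item, this has the following standard meaning. For each bidder $i$ and all bids $v_{-i}$ of the others, the winning bids of $i$ form a tail, and she pays its price if she wins and nothing otherwise.\footnote{Any other truthful and individually rational payments for the same allocation rule are lower, so nothing is lost by this normalization.} The expected revenue of $A$ from $F$ is denoted by $\Rev^A(F)$. Running times count arithmetic operations and comparisons.

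\subsection{Empirical Optimal Auctions}

\begin{definition}[Ironed Virtual Valuation; \citealp{Myerson,Elkind}]\label{def-phi}
Let $\hat G$ have support $a_1<\cdots<a_m$ in $[0,H]$. Put $q_\ell=\hat G\bigl([a_\ell,H]\bigr)$ and $q_{m+1}=0$. Let $R$ be the concave piecewise linear function on $[0,1]$ whose graph is the upper convex hull of $(0,0)$ and the points $(q_\ell,a_\ell q_\ell)$, $1\le\ell\le m$. The \emph{ironed virtual valuation} of $\hat G$ is given by the slopes
\[
\phi(a_\ell)=\frac{R(q_\ell)-R(q_{\ell+1})}{q_\ell-q_{\ell+1}}.
\]
It is extended to $[0,H]$ as a right-continuous step function that jumps only at support points and equals $-\infty$ below $a_1$.
\end{definition}

Since $R$ is concave and $0\le R(q)\le Hq$, the function $\phi$ is nondecreasing and at most $H$.

Any nondecreasing functions $\phi_1,\ldots,\phi_n$ define an auction, which we denote by $(\phi_i)_i$. It sells to the bidder with the largest $\phi_i(v_i)$, provided that this number is nonnegative, and breaks ties toward lower indices. The \emph{empirical optimal auction} is $(\phi_i)_i$, where $\phi_i$ is the ironed virtual valuation of $\hat F_i$. We do not assume that it is optimal for $\hat F$; this will come out of the proof.

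\subsection{Sampling}

We call $G$ and $\hat G$ \emph{$\eta$-close} if $|G(T)-\hat G(T)|\le\eta$ for every tail $T$. In that case,
\begin{equation}\label{monotone}
\bigl|\EE_G[g]-\EE_{\hat G}[g]\bigr|\le K\eta
\qquad\text{for every nondecreasing } g\colon[0,H]\to[0,K],
\end{equation}
because $\EE_G[g]=\int_0^K G(\{g>u\})\,du$ and each set $\{g>u\}$ is a tail.

\begin{theorem}[\citealp{DKW,Massart}]\label{dkw}
For every distribution $G$ on $[0,H]$, the uniform distribution over $t$ independent samples from $G$ is $\eta$-close to $G$ with probability at least $1-2e^{-2t\eta^2}$.
\end{theorem}

For polynomial bounds one could make do with Hoeffding's inequality, applied at $O(1/\eta)$ quantiles of $G$.

\section{Pricing a Single Bidder with Empirical Virtual Values}\label{one-bidder}

The following lemma says that empirical virtual values nearly bound the true revenue of every posted price, and nearly equal it at the prices that they themselves select. The reader may take $L=0$ until Section~\ref{beyond}.

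\begin{lemma}\label{price}
Let $\hat G$ have finite support and ironed virtual valuation $\phi$, and let $G$ be $\eta$-close to $\hat G$. For $L\ge0$, put $s=\max\{\phi,-L\}$ and $\alpha=2(H+L)\eta$. Let $T$ be a tail with price $p$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $p\,G(T)\le\EE_G[s;T]+\alpha$.
\item If $T$ is nonempty and equals $\{\phi\ge\theta\}$ or $\{\phi>\theta\}$ for some $\theta\ge-L$, then $T=[p,H]$, $p\ge\theta$, and $p\,G(T)\ge\EE_G[s;T]-\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first prove both parts for $\hat G$, with no error term. If $T$ misses the support, then (a) is trivial and (b) does not apply. Otherwise, let $a_\ell$ be the least support point in $T$. The slopes telescope, so
\begin{equation}\label{telescope}
\EE_{\hat G}[\phi;T]=R(q_\ell)\ge a_\ell q_\ell\ge p\,\hat G(T).
\end{equation}
As $s\ge\phi$, this gives (a). In (b) we have $T=[a_\ell,H]$, and either $\ell=1$ or $\phi(a_{\ell-1})<\phi(a_\ell)$. Thus the hull has a vertex at $q_\ell$, and equality holds throughout \eqref{telescope}. Since $s=\phi\ge\theta$ on $T$, we obtain $\EE_{\hat G}[s;T]=p\,\hat G(T)$ and $p\ge\theta$.

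Now $(s-p)\one_T=(s+L)\one_T-(p+L)\one_T$ is a difference of two nondecreasing functions with values in $[0,H+L]$. By \eqref{monotone}, its expectation moves by at most $\alpha$ when $\hat G$ is replaced by $G$.
\end{proof}

\section{Rounding the Empirical Optimal Auction Upward}\label{rounding}

Throughout this section, $A=(\phi_i)_i$ is the empirical optimal auction, $s_i=\max\{\phi_i,0\}$, and $M(v)=\max_i s_i(v_i)$.

\begin{definition}[Upward Rounding]
Let $A_\gamma$ be the $\gamma$-rounding of $A$ in which $v^i_j$ is the largest sample of bidder $i$ in the $j$th $\gamma$-interval, or $j\gamma$ if she has no sample there.
\end{definition}

Since $\phi_i$ jumps only at samples, $A_\gamma$ is the auction $(\psi_i)_i$, where $\psi_i(v)\ge\phi_i(v)$ is the maximum of $\phi_i$ over the $\gamma$-interval that contains $v$.

\begin{proposition}\label{sandwich}
Suppose that each $F_i$ is $\eta$-close to $\hat F_i$, and put $\alpha=2H\eta$.
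\begin{enumerate}[label=\textup{(\alph*)}]
\item Every auction $B$ satisfies $\Rev^B(F)\le\EE_F[M]+n\alpha$.
\item We have $\Rev^{A_\gamma}(F)>\EE_F[M]-n\alpha-\gamma$ and $\Rev^{A}(F)\ge\EE_F[M]-n\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Fix $v_{-i}$, apply Lemma~\ref{price}(a) to the tail of winning bids of $i$, and average over $v_{-i}$. As $s_i(v_i)\le M(v)$, the expected payment of $i$ is at most $\EE_F[M;\,i\text{ wins}]+\alpha$. Now sum over $i$.

(b) Fix $i$ and $v_{-i}$, and let $\theta$ be the largest of $0$ and the numbers $\psi_k(v_k)$ for $k\ne i$. The set $T'$ of winning bids of $i$ in $A_\gamma$ is $\{\psi_i\ge\theta\}$ or $\{\psi_i>\theta\}$, according to the tie-breaking. Let $T$ be the corresponding set $\{\phi_i\ge\theta\}$ or $\{\phi_i>\theta\}$, so that $T'$ is the union of the $\gamma$-intervals that meet $T$.

If these sets are empty, then $i$ neither wins nor pays. Otherwise, Lemma~\ref{price}(b) gives $T=[p,H]$ with $p\ge\theta$. Call $p$ the \emph{list price}. The actual price, that of $T'$, is $\gamma\lfloor p/\gamma\rfloor>p-\gamma$.

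Every $k\ne i$ has $s_k(v_k)\le\theta$. Hence, viewing $M$ as a function of $v_i$,
\[
M=s_i\ \text{ on }T,\qquad\text{and}\qquad M\le\theta\le p\ \text{ on }T'\setminus T.
\]
Using Lemma~\ref{price}(b) on $T$, we get
\[
p\,F_i(T')=p\,F_i(T)+p\,F_i(T'\setminus T)\ge\EE_{F_i}[M;T']-\alpha.
\]
Average over $v_{-i}$ and sum over $i$. Since $M=0$ whenever $A_\gamma$ does not sell, charging list prices would yield at least $\EE_F[M]-n\alpha$. There is at most one winner, and her discount from the list price is less than $\gamma$. This proves the bound for $A_\gamma$. For $A$, the same argument applies with $\psi_k=\phi_k$ for all $k$, with $T'=T$, and with no discount.
\end{proof}

\begin{theorem}[Detailed version of Theorem~\ref{intro-main}]\label{main}
Let $0<\gamma\le\varepsilon/2$; for instance, $\gamma=\varepsilon/(n+2)$. Draw
\[
t=\bigl\lceil 50\,n^2H^2\varepsilon^{-2}\ln(2n/\delta)\bigr\rceil
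\]
samples from each $F_i$. Then $A$ maximizes the revenue from $\hat F$, and its $\gamma$-rounding $A_\gamma$ is $(H,\gamma)$-simple and deterministically computable in time $\poly(n,t,H/\gamma)$. With probability at least $1-\delta$,
\[
\Rev^{A_\gamma}(F)>\sup_B\Rev^B(F)-\varepsilon.
\]
\end{theorem}

\begin{proof}
Proposition~\ref{sandwich} with $F=\hat F$ and $\eta=0$ shows that $A$ is optimal for $\hat F$. Next let $\eta=\varepsilon/(10nH)$. By Theorem~\ref{dkw}, with probability at least $1-\delta$ every $\hat F_i$ is $\eta$-close to $F_i$. In that event, Proposition~\ref{sandwich} bounds the loss of $A_\gamma$ by $\gamma+4nH\eta\le0.9\,\varepsilon$.

To compute $A_\gamma$, find the $n$ planar hulls of Definition~\ref{def-phi} and read off the numbers $\psi_i(j\gamma)$. List the pairs $(i,j)$ with $\psi_i(j\gamma)\ge0$ in decreasing order of $\psi_i(j\gamma)$, breaking ties toward lower $i$. As each $\psi_i$ is nondecreasing and constant on $\gamma$-intervals, the first pair with $v_i\ge j\gamma$ names the winner of $A_\gamma$. This list exhibits $A_\gamma$ as an $(H,\gamma)$-simple auction.
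\end{proof}

This completes the proof of Theorem~\ref{intro-main}. We record two by-products.

\begin{remark}
With $\eta=0$, Proposition~\ref{sandwich} gives $\Rev^{A_\gamma}(\hat F)>\Rev^A(\hat F)-\gamma$. The search of \citet{GN} guarantees a loss below $n\gamma$, and at the end of their Section~4 they ask whether a loss below $\gamma$ can be achieved efficiently and deterministically. When the auction being rounded is the empirical optimal one, rounding up achieves this.
\end{remark}

\begin{remark}
The same proof gives the nearly tight bound $t=\tilde O(nH^2/\varepsilon^2)$ of \citet{GHZ}. Put $\kappa=\ln(2tn/\delta)/t$. Their Lemma~5 implies that with probability at least $1-\delta$, we have $|F_i(T)-\hat F_i(T)|\le\sqrt{2\kappa F_i(T)}+\kappa$ for all $i$ and all tails $T$. The proof of Lemma~\ref{price} uses closeness only on tails contained in $T$, so $\alpha$ may be replaced by $2H\bigl(\sqrt{2\kappa F_i(T)}+\kappa\bigr)$. In both parts of Proposition~\ref{sandwich}, $F_i(T)$ is at most the probability that $i$ wins given $v_{-i}$, and the expectations of these probabilities sum to at most $1$. By Cauchy--Schwarz, $n\alpha$ may therefore be replaced by $2H\bigl(\sqrt{2n\kappa}+n\kappa\bigr)$.
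\end{remark}

\section{Beyond a Single Item}\label{beyond}

A \emph{single-parameter environment} is a set $X\subseteq[0,1]^n$ of feasible allocations. An auction is now a map $x\colon[0,H]^n\to X$ with each $x_i$ nondecreasing in $v_i$, and bidder $i$ pays $v_ix_i(v)-\int_0^{v_i}x_i(w,v_{-i})\,dw$ \citep{Myerson}. For fixed $v_{-i}$, this is a mixture of posted prices. Indeed, if $p_u$ is the price of the tail $T_u=\{w: x_i(w,v_{-i})>u\}$, then the allocation and payment of $i$ are, respectively,
\begin{equation}\label{mixture}
\int_0^1\one_{T_u}(v_i)\,du
\qquad\text{and}\qquad
\int_0^1p_u\,\one_{T_u}(v_i)\,du.
\end{equation}

\begin{definition}[Monotone $C$-Approximation]
A deterministic polynomial-time algorithm $\ALG\colon\mathbb R^n\to X$ is a \emph{monotone $C$-approximation}, for $C\ge1$, if each $\ALG_i(z)$ is nondecreasing in $z_i$, and $\langle z,x\rangle\le C\langle z,\ALG(z)\rangle$ for all $z\in\mathbb R^n$ and $x\in X$.
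\end{definition}

Exact maximizers are automatically monotone. If $x$ and $x'$ are optimal for vectors $z$ and $z'$ that differ only in coordinate $i$, then adding the two optimality inequalities gives $(z_i'-z_i)(x_i'-x_i)\ge0$. So $C=1$ covers every tractable environment, including matroids, position environments, and the public project.

In environments such as the public project, a bidder with a negative virtual value may be served, so we cannot truncate virtual values at $0$. Instead, we bound them from below by adding a small atom at the value $0$.

\begin{theorem}[Detailed version of Theorem~\ref{intro-general}]\label{general}
Let $\ALG$ be a monotone $C$-approximation for $X$, let $\varepsilon\le nH$, and put
\[
\lambda=\frac{\varepsilon}{8n^2H},\qquad
\eta=\frac{\lambda\varepsilon}{16nH},\qquad
t=\left\lceil\frac{\ln(2n/\delta)}{2\eta^2}\right\rceil.
\]
Draw $t$ samples from each $F_i$. Let $\hat G_i$ be the distribution that gives $0$ with probability $\lambda$ and otherwise draws from $\hat F_i$, and let $\phi_i$ be its ironed virtual valuation. Let $A$ be the auction with allocation rule $\ALG(\phi(v))$, where $\phi(v)=(\phi_1(v_1),\ldots,\phi_n(v_n))$. Then $A$ can be constructed and run in deterministic polynomial time, and with probability at least $1-\delta$,
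\[
\Rev^A(F)>\frac1C\sup_B\Rev^B(F)-\varepsilon.
\]
\end{theorem}

All revenues lie in $[0,nH]$, so for $\varepsilon>nH$ any auction will do.

\begin{proof}
Define $G_i$ from $F_i$ as $\hat G_i$ is defined from $\hat F_i$, and let $G=G_1\times\cdots\times G_n$. By Theorem~\ref{dkw}, with probability at least $1-\delta$ each $\hat F_i$ is $\eta$-close to $F_i$, and hence each $\hat G_i$ is $\eta$-close to $G_i$. Assume that this holds. As $\hat G_i(\{0\})\ge\lambda$, Definition~\ref{def-phi} gives $\phi_i\ge\phi_i(0)\ge-H/\lambda$. So Lemma~\ref{price} applies with $L=H/\lambda$, $s=\phi_i$, and $\alpha\le4H\eta/\lambda=\varepsilon/(4n)$.

Let $B$ be any auction, with allocation rule $x$. Apply Lemma~\ref{price}(a) to its tails in \eqref{mixture}. In $A$, the allocation of $i$ is a nondecreasing function of $\phi_i(v_i)$. Each nonempty tail in \eqref{mixture} is thus $\{\phi_i\ge\theta\}$ for one of the finitely many values $\theta$ of $\phi_i$, and Lemma~\ref{price}(b) applies to it. Integrating over $u$ and $v_{-i}$ and summing over $i$, we obtain
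\[
\Rev^B(G)-n\alpha
\le\EE_G\bigl\langle\phi(v),x(v)\bigr\rangle
\le C\,\EE_G\bigl\langle\phi(v),\ALG(\phi(v))\bigr\rangle
\le C\bigl(\Rev^A(G)+n\alpha\bigr).
\]
Draws from $F$ and $G$ can be coupled to agree with probability at least $1-n\lambda$, so the revenues of any auction from $F$ and from $G$ differ by at most $n^2H\lambda$. Therefore
\[
\Rev^A(F)\ge\frac{\Rev^B(F)}{C}-2n\alpha-2n^2H\lambda\ge\frac{\Rev^B(F)}{C}-\frac{3\varepsilon}{4}.
\]
Finally, constructing $A$ takes $n$ planar hulls. Each $\phi_i$ has at most $t+1$ steps, so each payment is computed with at most $t+1$ calls to $\ALG$.
\end{proof}

\begin{thebibliography}{15}

\bibitem[Brustle et~al.(2020)]{BCD}
J.~Brustle, Y.~Cai, and C.~Daskalakis.
Multi-item mechanisms without item-independence: Learnability via robustness.
In \emph{Proceedings of EC}, 2020. arXiv:1911.02146.

\bibitem[Cai and Daskalakis(2017)]{CD}
Y.~Cai and C.~Daskalakis.
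Learning multi-item auctions with (or without) samples.
In \emph{Proceedings of FOCS}, 2017. arXiv:1709.00228.

\bibitem[Cai et~al.(2016)]{CDW}
Y.~Cai, N.~R. Devanur, and S.~M. Weinberg.
A duality-based unified approach to Bayesian mechanism design.
In \emph{Proceedings of STOC}, 2016. arXiv:1812.01577.

\bibitem[Chen et~al.(2022)]{CHMY}
Z.~Chen, Z.~Huang, D.~Majdi, and Z.~Yan.
Strong revenue (non-)monotonicity of single-parameter auctions.
arXiv:2205.08062, 2022.

\bibitem[Cole and Roughgarden(2014)]{CR}
R.~Cole and T.~Roughgarden.
The sample complexity of revenue maximization.
In \emph{Proceedings of STOC}, pages 243--252, 2014.

\bibitem[Devanur et~al.(2016)]{DHP}
N.~R. Devanur, Z.~Huang, and C.-A. Psomas.
The sample complexity of auctions with side information.
In \emph{Proceedings of STOC}, pages 426--439, 2016. We refer to the revised version, arXiv:1511.02296v5.

\bibitem[Dvoretzky et~al.(1956)]{DKW}
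A.~Dvoretzky, J.~Kiefer, and J.~Wolfowitz.
Asymptotic minimax character of the sample distribution function and of the classical multinomial estimator.
\emph{Annals of Mathematical Statistics}, 27(3):642--669, 1956.

\bibitem[Elkind(2007)]{Elkind}
E.~Elkind.
Designing and learning optimal finite support auctions.
In \emph{Proceedings of SODA}, pages 736--745, 2007.

\bibitem[Gonczarowski and Nisan(2017)]{GN}
Y.~A. Gonczarowski and N.~Nisan.
Efficient empirical revenue maximization in single-parameter auction environments.
In \emph{Proceedings of STOC}, 2017. arXiv:1610.09976; numbering follows the version of April 9, 2017.

\bibitem[Gonczarowski and Weinberg(2018)]{GW}
Y.~A. Gonczarowski and S.~M. Weinberg.
The sample complexity of up-to-$\varepsilon$ multi-dimensional revenue maximization.
In \emph{Proceedings of FOCS}, 2018. arXiv:1808.02458.

\bibitem[Guo et~al.(2019)]{GHZ}
C.~Guo, Z.~Huang, and X.~Zhang.
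Settling the sample complexity of single-parameter revenue maximization.
In \emph{Proceedings of STOC}, 2019. arXiv:1904.04962.

\bibitem[Guo et~al.(2021)]{GHTZ}
C.~Guo, Z.~Huang, Z.~G. Tang, and X.~Zhang.
Generalizing complex hypotheses on product distributions: Auctions, prophet inequalities, and Pandora's problem.
In \emph{Proceedings of COLT}, 2021. arXiv:1911.11936.

\bibitem[Massart(1990)]{Massart}
P.~Massart.
The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality.
\emph{Annals of Probability}, 18(3):1269--1283, 1990.

\bibitem[Myerson(1981)]{Myerson}
R.~B. Myerson.
Optimal auction design.
\emph{Mathematics of Operations Research}, 6(1):58--73, 1981.

\bibitem[Roughgarden and Schrijvers(2016)]{RS}
T.~Roughgarden and O.~Schrijvers.
Ironing in the dark.
In \emph{Proceedings of EC}, pages 1--18, 2016.

\end{thebibliography}

\end{document}
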